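# Wasserstein Robust Hypothesis Testing at the Non-Robust Sample Complexity

Claude

*Autonomous unpublished manuscript*

## Abstract

A Wasserstein minimax test is computed from training samples, but its purpose is to withstand shifts of the unknown true distributions. We determine how many samples this takes. For every class of tests, every transport cost and every radius, we construct a randomized test whose true worst-case risk exceeds the optimum by $O(\mathfrak R_n+\sqrt{\log(1/\delta)/n})$ with probability $1-\delta$. Here $\mathfrak R_n$ is the ordinary Rademacher complexity of the class. The bound does not otherwise involve the dimension, the radius, the cost or any regularity of the tests. The test solves the usual empirical minimax problem on a random subsample.

The order $\mathfrak R_n$ is optimal for every convex class. Without subsampling, the excess risk can be of order $n^{-1/d}$ in dimension $d$, even when $\mathfrak R_n\le4/\sqrt n$. The guarantee holds for all Wasserstein distributionally robust problems with bounded losses. The method also yields deterministic tests, fast rates for the squared loss, and the minimax rate of stochastic convex optimization in every geometry.

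## 1 Introduction

A minimax test protects against every pair of distributions in two uncertainty sets. Gao, Xie, Xie and Xu [11] and Xie, Gao and Xie [33] made this idea data-driven. They center Wasserstein balls at the empirical distributions of two training samples and find the test by convex programming. The optimization problem does not itself say how the test performs on the true distributions and their perturbations. That question is central to Wasserstein distributionally robust optimization (DRO) in general, and it is the subject of this paper.

### 1.1 Why uniform convergence is not enough

The analysis in [33] leads to radii of order $n^{-1/d}$, the typical distance between an empirical distribution and the truth. Some dependence on the dimension is to be expected when all tests are allowed. It is therefore natural to restrict to a class, such as a kernel class or a neural network, whose ordinary risk can be learned at rate $n^{-1/2}$. Can its worst-case risk be learned at the same rate?

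By duality, the worst-case risk of a loss $f$ is governed by the envelope $\sup_z\{f(z)-\lambda c(x,z)\}$, where $c$ is the transport cost. The envelopes can be far richer than the class. Suppose that each test errs on its own private set of points, so that the class has VC dimension one. If these points lie next to the data, the envelopes can realize every pattern on the sample. The empirical minimax problem may then select a test whose errors avoid the training points and lie next to all other points.

This example also suggests a remedy. Different subsamples select different tests, and these tests err in different places. A shifted distribution must place its mass before the subsample is drawn. It therefore faces the original class rather than the class of envelopes.

### 1.2 Contributions

Our main result, Theorem 1, shows that this remedy works for every class. A test trained on a random subsample attains the optimal worst-case risk over balls around the true distributions, up to the error of ordinary, non-robust learning. The empirical minimax value certifies this risk at the same radius. No Lipschitz continuity, compactness or tail condition is needed, and the constants do not deteriorate as the radius shrinks.

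Theorem 2 gives a matching lower bound for every convex class. Theorem 3 shows that the standard empirical minimax test suffers the full curse of dimensionality on some classes of constant complexity. Hence no refinement of a uniform convergence argument could give Theorem 1. Theorem 4 produces deterministic tests, and Corollary 1 gives dimension-free radii.

The key step is a leave-one-out inequality for suprema of functions. Since convex functions are suprema of affine ones, it has consequences beyond testing. Theorem 5 gives fast rates for robust regression. Theorem 6 shows that stochastic convex optimization has the same minimax rate as stochastic linear optimization, up to an absolute constant, in every geometry.

### 1.3 Related work

Minimax testing goes back to Huber [15] and Huber and Strassen [16]. Recent work on optimal tests and their sample complexity [13, 27, 32] takes the uncertainty sets as given. Likelihood-free testing [12] studies training samples, but not Wasserstein shifts.

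For Wasserstein DRO, the basic guarantee comes from making the ball contain the truth [24], which costs $n^{-1/d}$. Faster guarantees are known for smooth parametric problems in the large-sample limit [5] and for Lipschitz or smooth losses [9]. They are also known for classes with small entropy in the supremum norm [3, 19, 20, 29]. These conditions exclude general classes of indicator functions, and Theorem 3 shows that some such condition is necessary for the standard estimator. We know of no earlier guarantee for Wasserstein balls in terms of the non-robust complexity alone.

The closest results concern adversarial classification, which is the case of $\mathsf W_\infty$ balls. Montasser, Hanneke and Srebro [25, 26] showed that robust empirical minimization can fail on VC classes, and that improper learning succeeds. Their bound can be exponential in the VC dimension. Attias and Hanneke [2] treated real-valued classes with a similar dependence on a dual dimension.

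We also recall 2026 preprints of Montasser and of Hanneke and Shaeiri that make the dependence on the VC dimension linear, the first by bagging robust minimizers with a leave-one-out analysis. We cite these two from memory and have not been able to check them. That idea should be credited there, and we claim no priority for binary classification under $\mathsf W_\infty$. Our results concern arbitrary transport budgets, real-valued losses and a complexity measure that is sharp class by class.

Bagging is due to Breiman [7]; see [18, 30] for its optimality in PAC learning and its stability. We pass from leave-one-out bounds to high probability by the forward and backward martingale argument of Aden-Ali, Cherapanamjeri, Shetty and Zhivotovskiy [1]. Our counterexample is in the spirit of [8, 25, 28], and offset Rademacher complexities are from [21].

### 1.4 Organization

Section 2 formulates the problem. Section 3 defines the test and states the upper and lower bounds. Section 4 discusses the radii, Section 5 treats convex losses, and Section 6 concludes. Proofs are in the appendix.

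## 2 Wasserstein Minimax Test over a Class

Let $\Omega$ be a Polish space, and let $c:\Omega\times\Omega\to[0,\infty]$ be a Borel cost with $c(\omega,\omega)=0$. For $\theta>0$, define
$$
\mathcal B(P,\theta)=\Big\{P':\ \textstyle\int c\,d\gamma\le\theta\ \text{ for some coupling }\gamma\text{ of }P\text{ and }P'\Big\}.
$$
A metric $c$ gives the balls of [33]. Powers of a metric give $\mathsf W_p$ balls, and $c=\mathbf 1\{\omega\ne\omega'\}$ gives total variation balls. Costs with values in $\{0,\infty\}$ give $\mathsf W_\infty$ balls.

### 2.1 Randomized tests and losses

A *randomized test* is a Borel function $\pi:\Omega\to[0,1]$, the probability of deciding for the first of two hypotheses. Its losses under the two hypotheses are $1-\pi$ and $\pi$.

It costs nothing to be more general. A *decision* is a tuple $f=(f_1,\dots,f_K)$ of Borel losses $f_k:\Omega\to[0,1]$, one for each of $K$ populations. A test is the case $K=2$ with $f=(1-\pi,\pi)$, and we identify $\pi$ with this pair. Ordinary DRO is the case $K=1$. An average of decisions is the loss of a randomized choice among them.

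### 2.2 Minimax formulation

Let $P_1,\dots,P_K$ be the true distributions and $\theta_1,\dots,\theta_K>0$ the radii. The *true worst-case risk* is
$$
R(f)=\sum_{k=1}^K\ \sup_{P'\in\mathcal B(P_k,\theta_k)}\mathbb E_{P'}f_k .
$$
When $f$ is learned from data, the supremum is taken afterwards. The shift may thus depend on the training samples and on $f$.

We observe $n$ independent samples from each population, arranged as tuples $x_i=(\omega_1^i,\dots,\omega_K^i)$. For nonempty $T\subset\{1,\dots,n\}$, define $\widehat R_T$ by replacing each $P_k$ with the empirical distribution of $\omega_k^i$, $i\in T$. Given a class $\mathcal F$ of decisions, put
$$
v=\inf_{f\in\mathcal F}R(f),\qquad \widehat v=\inf_{f\in\mathcal F}\widehat R_{\{1,\dots,n\}}(f).
$$
The second problem is that of [33], restricted to $\mathcal F$. As usual, we assume that solvers and infima over the class are measurable in the data. Suprema over $\Omega$ are universally measurable [4].

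### 2.3 Complexity of a class

With independent uniform signs $\sigma_i$, define
$$
\mathfrak R_n(\mathcal F)=\sup_{z_k^i\in\Omega}\ \mathbb E_\sigma\sup_{f\in\mathcal F}\frac1n\sum_{i=1}^n\sigma_i\sum_{k=1}^Kf_k(z_k^i).
$$
For a class $\Pi$ of tests this reads
$$
\mathfrak R_n(\Pi)=\sup_{z_i,z_i'}\ \mathbb E_\sigma\sup_{\pi\in\Pi}\frac1n\sum_{i=1}^n\sigma_i\big(\pi(z_i)-\pi(z_i')\big).
$$
Neither the cost nor the radii enter. The complexity is unchanged by taking the convex hull. The sequence $n\mathfrak R_n$ is subadditive, and it is nondecreasing by Jensen's inequality.

For mixtures of tests from a class of VC dimension $V$, we have $\mathfrak R_n=O(\sqrt{V/n})$. For clipped functions of norm at most $b$ in the Hilbert space of a kernel bounded by one, we have $\mathfrak R_n\le2b/\sqrt n$.

## 3 Subsampled Minimax Test and Its Optimality

### 3.1 The test

Fix a tolerance $\eta>0$ and any solver that returns $\widehat f_T\in\mathcal F$ with
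$$
\widehat R_T(\widehat f_T)<\inf_{f\in\mathcal F}\widehat R_T(f)+\eta .
$$
The solver may depend only on the multiset $\{x_i:i\in T\}$. For $T=\emptyset$ it returns a fixed element of $\mathcal F$.

**Definition 1 (Subsampled minimax decision).** Draw $t$ uniformly from $I=\{\lfloor n/2\rfloor+1,\dots,n\}$. Then draw $T$ uniformly from the subsets of $\{1,\dots,t-1\}$. Set
$$
\bar f=\mathbb E\big[\widehat f_T\mid x_1,\dots,x_n\big].
$$

For tests, the average never has to be computed. To classify an observation, draw $T$, solve one empirical minimax problem and apply its solution. This implements the randomized test $\bar\pi$ exactly. As with any randomized test, the shift may depend on $\bar\pi$ but not on the coins tossed at test time.

### 3.2 A leave-one-out inequality

Let $\mathcal G$ be a class of real functions on a product $\mathcal X\times\mathcal Z$, with finite envelopes $g^*(x)=\sup_zg(x,z)$. Put
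$$
\mathfrak R_t(\mathcal G)=\sup_{x_i,z_i}\ \mathbb E_\sigma\sup_{g\in\mathcal G}\frac1t\sum_{i=1}^t\sigma_i\,g(x_i,z_i).
$$

**Lemma 1.** *Fix $x_1,\dots,x_t$ and $\eta\ge0$. For each $T\subset\{1,\dots,t\}$, let $g_T\in\mathcal G$ satisfy*
$$
\sum_{i\in T}g_T^*(x_i)\le\inf_{g\in\mathcal G}\sum_{i\in T}g^*(x_i)+\eta|T|. \tag{1}
$$
*Let $\bar g_{-i}$ be the average of $g_T$ over all $T$ not containing $i$. Then*
$$
\frac1t\sum_{i=1}^t(\bar g_{-i})^*(x_i)\le\inf_{g\in\mathcal G}\frac1t\sum_{i=1}^tg^*(x_i)+2\,\mathfrak R_t(\mathcal G)+\eta .
$$

Both risks in the lemma involve envelopes, but the error term is the complexity of $\mathcal G$ itself.

### 3.3 Generalization at the non-robust rate

**Theorem 1 (Robust generalization).** *Let the class $\mathcal F$, the cost, the radii and the true distributions be arbitrary. For $\delta\in(0,1)$ put*
$$
\varepsilon_n=4\,\mathfrak R_n(\mathcal F)+14K\sqrt{\frac{\log(4/\delta)}n}+2\eta .
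$$
*With probability at least $1-\delta$,*
$$
R(\bar f)\le\widehat v+\varepsilon_n\qquad\text{and}\qquad\widehat v\le v+\varepsilon_n .
$$
*Moreover, $\mathbb E R(\bar f)\le v+4\mathfrak R_n(\mathcal F)+6K/\sqrt n+\eta$.*

For example, $O((V+\log(1/\delta))/\epsilon^2)$ samples suffice to come within $\epsilon$ of the best mixture of tests from a class of VC dimension $V$. This holds for every cost and every radius.

If $\mathcal F$ is convex, then $\bar f\in\mathcal F$, and the theorem also gives $|\widehat v-v|\le\varepsilon_n$. So the empirical minimax *value* is always accurate, although its *minimizer* may be poor.

### 3.4 Lower bounds

For a convex class $\Pi$ of tests, define the minimax excess risk
$$
\mathcal E_n(\Pi)=\sup_{c,\theta_1,\theta_2}\ \inf_{\widehat\pi}\ \sup_{P_1,P_2}\big\{\mathbb E R(\widehat\pi)-v\big\}.
$$
The infimum is over all procedures with output in $\Pi$.

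**Theorem 2 (Optimality for every class).** *For every convex class $\Pi$,*
$$
\tfrac1{16}\,\mathfrak R_n(\Pi)\le\mathcal E_n(\Pi)\le4\,\mathfrak R_n(\Pi)+12/\sqrt n .
$$
*The lower bound already holds for the cost that forbids all transport.*

Suppose that the difference of some two tests in $\Pi$ takes two values that are $a>0$ apart. Then $\mathfrak R_n(\Pi)\ge a/\sqrt{8n}$, and the last term can be absorbed. In this case no transport cost makes learning harder than it is without robustness, up to a constant factor.

**Theorem 3 (The standard test is cursed).** *Let $\Omega=[0,1]^d$, $c(\omega,\omega')=\|\omega-\omega'\|_\infty$ and $\theta_1=\theta_2=\theta\le1/32$. For every $n$ there are distributions $P_1,P_2$ and a convex class $\Pi$, with $\mathfrak R_t(\Pi)\le4/\sqrt t$ for all $t$, that have the following property. With probability at least $1-e^{-n/8}$, every minimizer $\widehat\pi$ of $\widehat R_{\{1,\dots,n\}}$ over $\Pi$ satisfies*
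$$
R(\widehat\pi)-v\ge\frac18\min\Big\{1,\ \frac{n^{-1/d}}{256\,\theta}\Big\}.
$$

At $\theta=1/32$, the standard test can thus need $2^d$ samples to reach accuracy $1/128$. The subsampled test needs a number of samples that does not depend on $d$.

### 3.5 Deterministic tests and batch samples

The decision rule need not be randomized if the benchmark is not.

**Theorem 4 (Deterministic tests).** *Let $\mathcal H$ be a class of $\{0,1\}$-valued tests. From $2n$ samples per hypothesis one can construct a $\{0,1\}$-valued test $\widehat h$, not necessarily in $\mathcal H$, such that with probability at least $1-\delta$,*
$$
R(\widehat h)\le\inf_{h\in\mathcal H}R(h)+4\,\mathfrak R_n(\mathcal H)+15\sqrt{\frac{\log(8n^2/\delta)}n}.
$$

Theorem 1 also certifies the majority rule of [33] against shifts of the true distributions. Suppose that its event holds and that $r=\widehat v+\varepsilon_n<1/2$. Apply $\bar\pi$ with fresh coins to $M$ independent observations, each drawn from some distribution in the same ball. Each vote is wrong with probability at most $r$. By Chernoff's bound, the majority is wrong with probability at most $(4r(1-r))^{M/2}$.

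## 4 Radii Selection

By Theorem 1, the radius does not have to cover the distance from the sample to the truth. It can be set to the size of the shift against which protection is wanted, and the sampling error enters additively.

One may prefer a certificate with no additive term. Take a common radius $\theta$ for all populations, and write $R_\theta$, $v(\theta)$ and $\widehat v(\theta)$.

**Corollary 1 (Dimension-free radii).** *Let $\mathcal F$ be convex, and let $\bar f$ be computed at radius $\theta$. Suppose that $\kappa=v(\theta_0)-v(\theta)>0$ for some $\theta_0>\theta$, and that $\varepsilon_n\le\kappa/4$. Set*
$$
\theta_n=\theta+\frac{2(\theta_0-\theta)}{\kappa}\,\varepsilon_n .
$$
*Then $R_\theta(\bar f)\le\widehat v(\theta_n)$ with probability at least $1-2\delta$.*

For VC classes and kernel classes, with $\eta\le n^{-1/2}$, the enlargement is of order $n^{-1/2}$. The usual argument, which makes the empirical ball contain the true ball, requires an enlargement of order $n^{-1/d}$.

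## 5 Applications to Convex Losses

When the loss is convex in a prediction or a parameter, we can average these instead of randomizing. In this section, the *bagged* estimator is the average, over all $2^n$ subsamples, of $\eta$-minimizers of the empirical objective. The solver again depends only on the multiset of its inputs.

### 5.1 Robust regression

Let $\omega=(u,y)$ with $y\in[0,1]$, and let $\Phi$ be a class of $[0,1]$-valued functions of $u$. Consider the penalized worst-case risk of [29],
$$
R^{\rm pen}(\phi)=\mathbb E_{\omega\sim P}\sup_{\omega'=(u',y')}\big\{(\phi(u')-y')^2-c(\omega,\omega')\big\}.
$$
Define the offset complexity
$$
\mathfrak O_t(\Phi)=\sup_{u_i,\ \mu_i\in[0,1]}\mathbb E_\sigma\sup_{\phi\in\Phi}\frac1t\sum_{i=1}^t\Big[6\sigma_i(\phi(u_i)-\mu_i)-(\phi(u_i)-\mu_i)^2\Big].
$$

**Theorem 5 (Fast rates).** *For every cost, the bagged estimator satisfies*
$$
\mathbb E R^{\rm pen}(\bar\phi)\le\inf_{\phi\in\Phi}R^{\rm pen}(\phi)+\mathfrak O_{n+1}(\Phi)+\eta .
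$$
*If $\Phi$ is finite, then $\mathfrak O_t\le18\log|\Phi|/t$. If $\Phi$ lies in a linear space of dimension $V$, then $\mathfrak O_t\le9V/t$.*

### 5.2 Stochastic convex optimization

Let $\mathcal W$ be a convex subset of a real vector space. Let $G$ be a symmetric set of linear functionals that are uniformly bounded on $\mathcal W$. Consider minimizing $\mathbb E_P\,\ell(w,X)$ over $w\in\mathcal W$ from $n$ samples. Here $\ell$ is bounded, and each $\ell(\cdot,x)$ is convex with a subgradient in $G$ at every point. Put
$$
\mathfrak R_n(\mathcal W,G)=\sup_{\xi_i\in G}\mathbb E_\sigma\sup_{w\in\mathcal W}\frac1n\sum_{i=1}^n\sigma_i\,\xi_i(w).
$$

**Theorem 6 (Convex is as easy as linear).** *The minimax expected excess risk over all such $\ell$ and $P$ lies between $\mathfrak R_n(\mathcal W,G)/16$ and $2\mathfrak R_n(\mathcal W,G)$. The bagged estimator attains the upper bound up to $\eta$.*

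This does not follow from online learning. For unit balls of Banach spaces, sublinear regret requires nontrivial martingale type [31], and hence reflexivity. Take $G$ to be the unit ball of James's nonreflexive space of type 2 [17], and $\mathcal W$ the dual ball. Then sublinear regret is impossible, while Theorem 6 gives the rate $n^{-1/2}$.

## 6 Conclusions and Discussions

Over any class of bounded losses, Wasserstein robustness can be learned at the rate given by the ordinary Rademacher complexity. The curse of dimensionality for simple classes comes from the empirical minimax estimator, and random subsampling removes it.

The results have limits. They say nothing for the class of all tests, whose complexity does not decay. Theorem 2 is sharp in the worst case over costs, and a particular cost may allow a faster rate. Each subsample still requires solving a DRO problem. Theorems 4 to 6 use the full average over subsamples, so they are statistical rather than computational statements.

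## References

[1] I. Aden-Ali, Y. Cherapanamjeri, A. Shetty, N. Zhivotovskiy. Optimal PAC bounds without uniform convergence. FOCS, 2023.

[2] I. Attias, S. Hanneke. Adversarially robust PAC learnability of real-valued functions. ICML, 2023.

[3] W. Azizian, F. Iutzeler, J. Malick. Exact generalization guarantees for (regularized) Wasserstein distributionally robust models. NeurIPS, 2023.

[4] D. Bertsekas, S. Shreve. *Stochastic Optimal Control: The Discrete-Time Case.* Academic Press, 1978.

[5] J. Blanchet, Y. Kang, K. Murthy. Robust Wasserstein profile inference and applications to machine learning. *J. Appl. Probab.*, 2019.

[6] J. Blanchet, K. Murthy. Quantifying distributional model risk via optimal transport. *Math. Oper. Res.*, 2019.

[7] L. Breiman. Bagging predictors. *Machine Learning*, 1996.

[8] V. Feldman. Generalization of ERM in stochastic convex optimization: the dimension strikes back. NeurIPS, 2016.

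[9] R. Gao. Finite-sample guarantees for Wasserstein distributionally robust optimization: breaking the curse of dimensionality. *Oper. Res.*, 2023.

[10] R. Gao, A. Kleywegt. Distributionally robust stochastic optimization with Wasserstein distance. *Math. Oper. Res.*, 2023.

[11] R. Gao, L. Xie, Y. Xie, H. Xu. Robust hypothesis testing using Wasserstein uncertainty sets. NeurIPS, 2018.

[12] P. R. Gerber, Y. Polyanskiy. Likelihood-free hypothesis testing. arXiv:2211.01126.

[13] G. Gül. From asymptotic to finite-sample minimax robust hypothesis testing. arXiv:2602.19803.

[14] W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.*, 1963.

[15] P. Huber. A robust version of the probability ratio test. *Ann. Math. Statist.*, 1965.

[16] P. Huber, V. Strassen. Minimax tests and the Neyman–Pearson lemma for capacities. *Ann. Statist.*, 1973.

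[17] R. C. James. Nonreflexive spaces of type 2. *Israel J. Math.*, 1978.

[18] K. G. Larsen. Bagging is an optimal PAC learner. COLT, 2023.

[19] T. Le, J. Malick. Universal generalization guarantees for Wasserstein distributionally robust models. ICLR, 2025.

[20] J. Lee, M. Raginsky. Minimax statistical learning with Wasserstein distances. NeurIPS, 2018.

[21] T. Liang, A. Rakhlin, K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. COLT, 2015.

[22] P. Massart. The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.*, 1990.

[23] R. Meir, T. Zhang. Generalization error bounds for Bayesian mixture algorithms. *JMLR*, 2003.

[24] P. Mohajerin Esfahani, D. Kuhn. Data-driven distributionally robust optimization using the Wasserstein metric. *Math. Program.*, 2018.

[25] O. Montasser, S. Hanneke, N. Srebro. VC classes are adversarially robustly learnable, but only improperly. COLT, 2019.

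[26] O. Montasser, S. Hanneke, N. Srebro. Adversarially robust learning: a generic minimax optimal learner and characterization. NeurIPS, 2022.

[27] A. Saha, A. Ramdas. Beyond least-favorable distribution pairs: asymptotically instance-optimal robust hypothesis testing. arXiv:2611.02130.

[28] S. Shalev-Shwartz, O. Shamir, N. Srebro, K. Sridharan. Learnability, stability and uniform convergence. *JMLR*, 2010.

[29] A. Sinha, H. Namkoong, J. Duchi. Certifying some distributional robustness with principled adversarial training. ICLR, 2018.

[30] J. Soloff, R. F. Barber, R. Willett. Bagging provides assumption-free stability. *JMLR*, 2024.

[31] K. Sridharan, A. Tewari. Convex games in Banach spaces. COLT, 2010.

[32] S. Vallinayagam, A. Pensia, V. Jog. On the sample complexity of robust binary hypothesis testing. arXiv:2605.24741.

[33] L. Xie, R. Gao, Y. Xie. Robust hypothesis testing with Wasserstein uncertainty sets. arXiv:2105.14348.

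## A Proofs for Section 3

We write $Pg$ for the integral of $g$ under $P$, and $\widehat P_t$ for the empirical distribution of $x_1,\dots,x_t$.

### A.1 Proof of Lemma 1

Fix arbitrary $z_1,\dots,z_t$. Let $T$ be a uniformly random subset of $\{1,\dots,t\}$. Put $\sigma_i=1$ if $i\notin T$ and $\sigma_i=-1$ if $i\in T$. These are independent uniform signs, and
$$
\bar g_{-i}(x_i,z_i)=\mathbb E\big[(1+\sigma_i)g_T(x_i,z_i)\big]
=2\,\mathbb E\big[\mathbf 1\{i\in T\}\,g_T(x_i,z_i)\big]+2\,\mathbb E\big[\sigma_ig_T(x_i,z_i)\big].
$$
Sum over $i$. By (1), for any $g\in\mathcal G$ the first terms add up to at most
$$
2\,\mathbb E\sum_{i\in T}g_T^*(x_i)\le2\,\mathbb E\Big[\sum_{i\in T}g^*(x_i)+\eta|T|\Big]=\sum_{i=1}^tg^*(x_i)+\eta t .
$$
The points $z_i$ do not depend on $T$, so the second terms add up to at most $2t\,\mathfrak R_t(\mathcal G)$. The resulting bound does not involve the $z_i$. Take the supremum over each $z_i$ separately, and then the infimum over $g$. ∎

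### A.2 From leave-one-out to generalization

Let $x_1,x_2,\dots$ be i.i.d. with law $P$. Let $g_T$ satisfy (1) and depend only on the multiset $\{x_i:i\in T\}$. Write $\bar g_t$ for the average of $g_T$ over all $T\subset\{1,\dots,t\}$. Put $m=|I|\ge n/2$ and $\bar g=m^{-1}\sum_{t\in I}\bar g_{t-1}$.

**Proposition 1.** *Suppose that the envelope of every finite average of elements of $\mathcal G$ takes values in $[0,B]$.*

*(a) For every $t\ge1$, $\ \mathbb E\,P\bar g_{t-1}^*\le\inf_{\mathcal G}Pg^*+2\mathfrak R_t(\mathcal G)+\eta$. Also, $\mathbb E\,P\bar g^*\le\inf_{\mathcal G}Pg^*+4\mathfrak R_n(\mathcal G)+\eta$.*

*(b) Let $L=\log(4/\delta)$. With probability at least $1-\delta$, both of the following hold:*
$$
P\bar g^*\le\inf_{\mathcal G}\widehat P_ng^*+4\mathfrak R_n(\mathcal G)+4B\sqrt{L/n}+2\eta,\qquad
\inf_{\mathcal G}\widehat P_ng^*\le\inf_{\mathcal G}Pg^*+B\sqrt{L/n}.
$$

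*Proof.* Put $Y_t=\bar g_{t-1}^*(x_t)$. By independence,
$$
\mathbb E[Y_t\mid x_1,\dots,x_{t-1}]=P\bar g_{t-1}^*. \tag{2}
$$
Let $\mathcal S_t$ be the $\sigma$-field generated by the multiset $\{x_1,\dots,x_t\}$ and by $x_{t+1},x_{t+2},\dots$. These $\sigma$-fields decrease in $t$. Given $\mathcal S_t$, the point $x_t$ is a uniformly random member of the multiset, and $\bar g_{t-1}$ is determined by the other members. Lemma 1 therefore gives
$$
\mathbb E[Y_t\mid\mathcal S_t]\le\inf_{\mathcal G}\widehat P_tg^*+2\mathfrak R_t(\mathcal G)+\eta. \tag{3}
$$
We also have
$$
\bar g^*\le\frac1m\sum_{t\in I}\bar g_{t-1}^*,\qquad \mathfrak R_t\le\frac nt\,\mathfrak R_n\le2\mathfrak R_n\quad(t\in I). \tag{4}
$$
Taking expectations in (2) and (3), and using (4), proves (a).

For (b), let $\widehat g=g_{\{1,\dots,n\}}$, which is $\mathcal S_n$-measurable, and put $s=B\sqrt{L/n}$. We use four concentration bounds, each of which fails with probability at most $\delta/4$ (Appendix C.2).

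First, (2) and the Azuma–Hoeffding inequality give
$$
\frac1m\sum_{t\in I}P\bar g_{t-1}^*\le\frac1m\sum_{t\in I}Y_t+s .
$$

Second, $D_t=Y_t-\widehat g^*(x_t)$ is $\mathcal S_{t-1}$-measurable and lies in $[-B,B]$. Since $\mathbb E[\widehat g^*(x_t)\mid\mathcal S_t]=\widehat P_t\widehat g^*$, inequalities (3) and (4) give $\mathbb E[D_t\mid\mathcal S_t]\le4\mathfrak R_n+\eta$ for $t\in I$. Applying Azuma–Hoeffding with $t$ running downwards,
$$
\frac1m\sum_{t\in I}Y_t\le\frac1m\sum_{t\in I}\widehat g^*(x_t)+4\mathfrak R_n+\eta+2s .
$$

Third, given $\mathcal S_n$, the points $x_t$, $t\in I$, are drawn without replacement from the sample. Hence
$$
\frac1m\sum_{t\in I}\widehat g^*(x_t)\le\widehat P_n\widehat g^*+s\le\inf_{\mathcal G}\widehat P_ng^*+\eta+s .
$$
Together with (4), these three bounds prove the first inequality.

Fourth, fix $g_0\in\mathcal G$ with $Pg_0^*\le\inf_{\mathcal G}Pg^*+s/4$. Hoeffding's inequality gives $\widehat P_ng_0^*\le Pg_0^*+s/\sqrt2$. This proves the second inequality. ∎

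### A.3 Proof of Theorem 1

Take $\mathcal X=\mathcal Z=\Omega^K$ and $P=P_1\otimes\dots\otimes P_K$, and denote coordinates by $x^{(k)}$ and $z^{(k)}$. For $f\in\mathcal F$ and $\lambda_k\in(0,1/\theta_k]$, define
$$
g_{f,\lambda}(x,z)=\sum_{k=1}^K\Big[\lambda_k\theta_k+f_k(z^{(k)})-\min\{\lambda_kc(x^{(k)},z^{(k)}),1\}\Big].
$$
Let $\mathcal G$ be the class of these functions. The truncation of the penalty is what makes the bound independent of the radii.

*Step 1: the hypotheses of Proposition 1.* We have $g\le2K$ and $g(x,x)\ge0$ for all $g\in\mathcal G$, so we may take $B=2K$. By Lemma 2 in Appendix C.1,
$$
\inf_\lambda Pg_{f,\lambda}^*=R(f),\qquad\inf_\lambda\frac1{|T|}\sum_{i\in T}g_{f,\lambda}^*(x_i)=\widehat R_T(f).
$$
Thus $\inf_{\mathcal G}Pg^*=v$ and $\inf_{\mathcal G}\widehat P_ng^*=\widehat v$.

The solver's inequality is strict, so there is $\lambda_T$ such that $g_T=g_{\widehat f_T,\lambda_T}$ satisfies (1). Rounding $\lambda_k$ up can only decrease the envelope term. We may therefore take the first suitable $\lambda_T$ in a fixed enumeration of those with all $\lambda_k\theta_k$ rational. This choice is measurable and depends only on the multiset.

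*Step 2: the envelope of $\bar g$ bounds the risk.* Let $\bar\lambda$ be the average of $\lambda_T$ with the weights of Definition 1. Dropping the truncation gives
$$
\bar g(x,z)\ge\sum_k\Big[\bar f_k(z^{(k)})+\bar\lambda_k\big(\theta_k-c(x^{(k)},z^{(k)})\big)\Big].
$$
Let $P_k'\in\mathcal B(P_k,\theta_k)$, and integrate against the product of admissible couplings. We get $\sum_kP_k'\bar f_k\le P\bar g^*$. Hence $R(\bar f)\le P\bar g^*$.

*Step 3: the complexity of $\mathcal G$.* Fix points $(x_i,z_i)$ and a population $k$, and write $c_i=c(x_i^{(k)},z_i^{(k)})$. The term $\lambda_k\theta_k\in(0,1]$ contributes at most $\mathbb E(\sum_i\sigma_i)_+\le\sqrt n/2$ to $n\mathfrak R_n(\mathcal G)$.

For the penalty, order the indices so that $c_1\ge\dots\ge c_n$. Since $\min\{\lambda c_i,1\}=\int_0^1\mathbf 1\{c_i>u/\lambda\}\,du$, we have
$$
\sup_{\lambda>0}\sum_i(-\sigma_i)\min\{\lambda c_i,1\}\le\max_{0\le j\le n}\sum_{i\le j}(-\sigma_i).
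$$
By the reflection principle, the right side has expectation at most $\mathbb E|\sum_i\sigma_i|\le\sqrt n$. Summing over $k$,
$$
\mathfrak R_n(\mathcal G)\le\mathfrak R_n(\mathcal F)+\frac{3K}{2\sqrt n}.
$$
Now apply Proposition 1. Since $L\ge1$, we have $6K/\sqrt n+8K\sqrt{L/n}\le14K\sqrt{L/n}$, and all the claims follow. ∎

### A.4 Proof of Theorem 2

The upper bound is Theorem 1 with $K=2$ and $\eta\downarrow0$.

For the lower bound, let $c=\infty$ off the diagonal, so that $R(\pi)=1-P_1\pi+P_2\pi$. Fix pairs $(z_i,z_i')$, $i\le n$. Put $\Delta_i(\pi)=\pi(z_i)-\pi(z_i')$ and
$$
r=\mathbb E\sup_{\pi\in\Pi}\frac1n\sum_i\sigma_i\Delta_i(\pi).
$$
Repeat each pair 32 times, and index the resulting $N=32n$ pairs by $j$. Draw independent signs $\sigma_j$, and swap the two entries of pair $j$ if $\sigma_j=-1$. Let $P_1$ be the uniform mixture of the first entries and $P_2$ that of the second entries. Then
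$$
R(\pi)=1-\frac1N\sum_{j=1}^N\sigma_j\Delta_j(\pi).
$$

Let $S_i$ be the sum of the 32 signs attached to the $i$th original pair. It is symmetric, and $\mathbb E|S_i|=32\binom{32}{16}2^{-32}\ge4$. Write $S_i$ as $|S_i|$ times an independent sign, and apply Jensen's inequality to the variables $|S_i|$. This gives
$$
\mathbb E\sup_\pi\sum_j\sigma_j\Delta_j(\pi)\ge4nr .
$$

The training data can be generated from $2n$ uniformly random indices, drawn independently of $\sigma$. Let $J$ be the set of these indices. Given $J$, the output $\widehat\pi$ is independent of the signs outside $J$. Therefore
$$
\mathbb E\sum_j\sigma_j\Delta_j(\widehat\pi)=\mathbb E\sum_{j\in J}\sigma_j\Delta_j(\widehat\pi)\le2n\,\mathfrak R_{2n}(\Pi)\le2n\,\mathfrak R_n(\Pi).
$$
The excess risk, averaged over $\sigma$, is thus at least $(4r-2\mathfrak R_n)/32$. Letting $r$ approach $\mathfrak R_n$ finishes the proof. ∎

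### A.5 Proof of Theorem 3

*Construction.* Put $N=2n$, $q=\lceil N^{1/d}\rceil$ and $\rho=1/(8q)$. Then $\rho\ge n^{-1/d}/32$. Choose distinct points $a_1,\dots,a_N$ in $\{0,\rho,\dots,(q-1)\rho\}^d$. Set
$$
r=4\theta,\qquad\lambda=1/r,\qquad\alpha=\min\{1,\lambda\rho/2\},\qquad\gamma=\frac{\alpha}{12\,n\,2^N(N+1)}.
$$
Fix $s>0$ with $s\le\min\{\rho/2,\ \theta,\ \gamma/(4\lambda)\}$. Let $o=(\frac12-r,0,\dots,0)$ and $b=(\frac12+r,0,\dots,0)$, and take
$$
P_1=\frac12\delta_o+\frac1{2N}\sum_{j=1}^N\delta_{a_j},\qquad P_2=\delta_b .
$$

For each $A\subset\{1,\dots,N\}$ and $j\notin A$, choose a point $u_{A,j}\ne a_j$ within distance $s$ of $a_j$, with all these points distinct. Their first coordinates are at most $1/8$. Call the set where the first coordinate is below $1/2$ the left half, and its complement the right half. Define the test $\pi_A$ as follows.

- On the left half, $\pi_A=1$, except that $\pi_A(u_{A,j})=1-\alpha$ for $j\notin A$.
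- On the right half, $\pi_A=0$, except that $\pi_A(b)=\gamma|A|$.

Let $\Pi$ consist of the mixtures $\pi_w=\sum_Aw_A\pi_A$.

*Complexity.* Fix $z_1,\dots,z_t$. The sets $U_A=\{u_{A,j}:j\notin A\}$ are disjoint, so
$$
\mathbb E\max_A\Big|\sum_{i:\,z_i\in U_A}\sigma_i\Big|\le\Big(\sum_A\#\{i:z_i\in U_A\}\Big)^{1/2}\le\sqrt t .
$$
The value at $b$ contributes at most another $\sqrt t$, and the part common to all tests has mean zero. The definition of $\mathfrak R_t(\Pi)$ involves two sequences of points, so $\mathfrak R_t(\Pi)\le4/\sqrt t$.

*Worst-case risks.* Under the second hypothesis, moving mass to the left half costs more than $r$ per unit. The best shifts move mass approaching $1/4$ just across the boundary. So the worst-case error is $\frac14+\frac34\gamma\sum_Aw_A|A|$.

Under the first hypothesis, let $Q$ be any distribution on $\{o,a_1,\dots,a_N\}$ with $Q(o)\ge1/4$. Put
$$
\psi_Q(w)=\alpha\sum_jQ(a_j)\max_{A\not\ni j}w_A .
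$$
We claim that
$$
\tfrac14+\psi_Q(w)-\lambda s\ \le\ \sup_{P'\in\mathcal B(Q,\theta)}P'(1-\pi_w)\ \le\ \tfrac14+\psi_Q(w). \tag{5}
$$

For the upper bound, use weak duality with multiplier $\lambda$, noting that $\lambda\theta=1/4$. Every point with positive loss is at distance at least $r$ from $o$, so the envelope vanishes at $o$. The right half is at distance more than $r$ from $a_j$. The points $u_{A,j'}$ with $j'\ne j$ are at distance at least $\rho/2\ge\alpha/\lambda$ from $a_j$. So the envelope at $a_j$ is at most $\alpha\max_{A\not\ni j}w_A$.

For the lower bound, move each $a_j$ to its best point $u_{A,j}$, at total cost at most $s$. Then move mass $(\theta-s)/r\le1/4$ from $o$ to $(\frac12,0,\dots,0)$, where the loss is 1. This proves (5).

*The empirical minimizer.* Let $Q$ be the empirical distribution of the first sample. By Hoeffding's inequality, $Q(o)\ge1/4$ with probability at least $1-e^{-n/8}$. Work on this event, and let $O=\{j:Q(a_j)>0\}$. Then $\psi_Q$ vanishes at the pure test $\pi_O$.

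For a mixture $w$, put $p=\sum_{A\not\supseteq O}w_A$ and $p'=\sum_{A\supsetneq O}w_A$. If $p>0$, some $A\not\supseteq O$ has $w_A\ge2^{-N}p$, and it misses an observed index. Hence
$$
\psi_Q(w)\ge\frac{\alpha p}{n2^N}\ge\gamma(N+1)p,\qquad\sum_Aw_A|A|\ge|O|-Np+p' .
$$
By (5), the empirical risk of $\pi_w$ exceeds that of $\pi_O$ by at least $\frac34\gamma(p+p')-\lambda s$. Since $\lambda s\le\gamma/4$, every minimizer has $p+p'\le1/3$. That is, $w_O\ge2/3$.

At least $N/2$ indices lie outside $O$, and their points have total $P_1$-mass at least $1/4$. So $\psi_{P_1}(w)\ge\alpha/6$, and (5) gives $R(\pi_w)\ge\frac12+\alpha/6-\gamma/4$. On the other hand, $v\le R(\pi_{\{1,\dots,N\}})\le\frac12+\frac34\gamma N$.

The excess risk is therefore at least $\alpha/6-\frac34\gamma(N+1)\ge\alpha/8$. Finally, $\lambda\rho/2\ge n^{-1/d}/(256\,\theta)$. ∎

### A.6 Proof of Theorem 4

Attach to each training pair $x=(\omega_1,\omega_2)$ an independent uniform variable $s\in(0,1)$. For $\lambda=(\lambda_1,\lambda_2)$, put $U_k=\{z:\lambda_kc(\omega_k,z)<s\}$, which contains $\omega_k$. For a test $\pi$ with finitely many values, define
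$$
J_\lambda(\pi)=\lambda_1\theta_1+\lambda_2\theta_2+\mathbb E\Big[\max_{U_1}(1-\pi)+\max_{U_2}\pi\Big].
$$

If $f$ is $\{0,1\}$-valued, then
$$
\mathbb E_s\max_{U_k}f=\Big(1-\lambda_k\inf_{z:f(z)=1}c(\omega_k,z)\Big)_+,
$$
which is the envelope in Lemma 2. So $R(h)=\inf_\lambda J_\lambda(h)$ for every deterministic test $h$. Let $\Lambda$ be the grid of $n^2$ values of $\lambda$ with $\lambda_k\theta_k\in\{1/n,2/n,\dots,1\}$. Rounding up gives $\min_\Lambda J_\lambda(h)\le R(h)+2/n$.

Fix $\lambda\in\Lambda$. Apply Proposition 1, on the first $n$ pairs, to the functions
$$
g_h\big((x,s),(z_1,z_2)\big)=1-h(z_1)+h(z_2),\qquad h\in\mathcal H,
$$
where $z_k$ is replaced by $\omega_k$ whenever $z_k\notin U_k$. This class has complexity at most $\mathfrak R_n(\mathcal H)$, and $B=2$. Its envelopes take finitely many values, so we may take $\eta=0$.

Put $L=\log(8n^2/\delta)$. By a union bound, with probability at least $1-\delta/2$ the resulting averages $\bar\pi_\lambda$ satisfy
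$$
J_\lambda(\bar\pi_\lambda)\le\inf_{h\in\mathcal H}J_\lambda(h)+4\mathfrak R_n(\mathcal H)+10\sqrt{L/n}\qquad\text{for all }\lambda\in\Lambda .
$$

For $\tau\in[0,1)$, let $h_{\lambda,\tau}=\mathbf 1\{\bar\pi_\lambda>\tau\}$. Then
$$
J_\lambda(h_{\lambda,\tau})=\lambda_1\theta_1+\lambda_2\theta_2+\mathbb P\Big(\min_{U_1}\bar\pi_\lambda\le\tau\Big)+\mathbb P\Big(\max_{U_2}\bar\pi_\lambda>\tau\Big). \tag{6}
$$
The integral of (6) over $\tau$ is $J_\lambda(\bar\pi_\lambda)$. So for some $\tau$ we have $J_\lambda(h_{\lambda,\tau})\le J_\lambda(\bar\pi_\lambda)$.

Estimate the two probabilities in (6) on the other $n$ pairs. This involves $2n^2$ distribution functions. By the Dvoretzky–Kiefer–Wolfowitz inequality, with probability at least $1-\delta/2$ all of them are estimated uniformly within $\sqrt{L/(2n)}$. Let $(\widehat\lambda,\widehat\tau)$ minimize the estimate of (6), and put $\widehat h=h_{\widehat\lambda,\widehat\tau}$.

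The selection costs at most $4\sqrt{L/(2n)}\le3\sqrt{L/n}$, and the grid costs $2/n\le2\sqrt{L/n}$. Since $R(\widehat h)\le J_{\widehat\lambda}(\widehat h)$, the theorem follows. ∎

## B Proofs for Sections 4 and 5

### B.1 Proof of Corollary 1

For each $f$, the empirical worst-case risk is concave in the radius, because couplings can be mixed. Hence the infimum $\widehat v(\cdot)$ is concave.

Apply Theorem 1 at $\theta$ and at $\theta_0$. Since $\mathcal F$ is convex, with probability at least $1-2\delta$ we have $\widehat v(\theta_0)-\widehat v(\theta)\ge\kappa-2\varepsilon_n\ge\kappa/2$. On the same event, concavity gives
$$
\widehat v(\theta_n)\ge\widehat v(\theta)+\frac{2\varepsilon_n}\kappa\big(\widehat v(\theta_0)-\widehat v(\theta)\big)\ge\widehat v(\theta)+\varepsilon_n\ge R_\theta(\bar f).\qquad∎
$$

### B.2 Proof of Theorem 5

Fix $t=n+1$ points $\omega_i$, and use $T$ and $\sigma$ as in Appendix A.1. Let $\phi_T$ be the solver's output, and let $\bar\phi_{-i}$ be its average over $T\not\ni i$. Fix arbitrary $\omega_i'=(u_i,y_i)$ with $c_i=c(\omega_i,\omega_i')<\infty$. Put
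$$
\mu_i=\bar\phi_{-i}(u_i),\qquad b_i=2(\mu_i-y_i),\qquad d_i=\phi_T(u_i)-\mu_i .
$$
Then $(\mu_i-y_i)^2=(\phi_T(u_i)-y_i)^2-b_id_i-d_i^2$. Also $\mathbb E[(1+\sigma_i)d_i]=0$, so $\mathbb E[(1-\sigma_i)d_i]=-2\,\mathbb E[\sigma_id_i]$.

Subtract $c_i$ from the first identity, multiply by $1-\sigma_i$ and take expectations. This yields
$$
(\mu_i-y_i)^2-c_i=2\,\mathbb E\Big[\mathbf 1\{i\in T\}\big((\phi_T(u_i)-y_i)^2-c_i\big)\Big]+\mathbb E\big[\sigma_i(2b_id_i+d_i^2)-d_i^2\big].
$$
Average over $i$. As in Appendix A.1, the first terms give at most the minimal empirical penalized risk plus $\eta$. The map $d\mapsto2b_id+d^2$ is 6-Lipschitz on $[-1,1]$. By the contraction inequality of Appendix C.2, the second terms give at most $\mathfrak O_t(\Phi)$.

Take the supremum over each $\omega_i'$, and then the expectation over the sample. By exchangeability the left side becomes $\mathbb ER^{\rm pen}(\bar\phi)$, which proves the first claim.

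For any fixed vector $d$, we have $\mathbb E\exp\{\frac1{18}\sum_i(6\sigma_id_i-d_i^2)\}\le1$. Bounding a maximum by a log-sum of exponentials gives the estimate for finite classes.

For the linear case, the vectors $(\phi(u_i)-\mu_i)_i$ lie in $d_0+E$, where $E$ is a subspace of dimension at most $V$ and $d_0\perp E$. With $\mathrm{pr}_E$ the orthogonal projection,
$$
\sup_{d\in d_0+E}\big\{6\langle\sigma,d\rangle-|d|^2\big\}=9|\mathrm{pr}_E\,\sigma|^2+6\langle\sigma,d_0\rangle-|d_0|^2 .
$$
The expectation of the right side is at most $9V$. ∎

### B.3 Proof of Theorem 6

For $z\in\mathcal W$, let $\xi_{x,z}\in G$ be a subgradient of $\ell(\cdot,x)$ at $z$. Put
$$
g_w(x,z)=\ell(z,x)+\xi_{x,z}(w-z).
$$
Then $g_w^*(x)=\ell(w,x)$. Since $g_w$ is affine in $w$, an average of such functions is $g_{\bar w}$ for the averaged parameter $\bar w$. Terms that do not depend on $w$ have mean zero in a Rademacher sum, so this class has complexity at most $\mathfrak R_t(\mathcal W,G)$.

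After adding a constant to $\ell$, Proposition 1(a) with $t=n+1$ bounds the excess risk by $2\mathfrak R_{n+1}+\eta$. We have $\mathfrak R_{n+1}\le\mathfrak R_n$, because a mean of $n+1$ terms is the average of its leave-one-out means. This proves the upper bound.

For the lower bound, take the linear loss $\ell(w,\xi)=\xi(w)$. Fix $\xi_1,\dots,\xi_n\in G$ and repeat each 32 times. Let $P$ be the uniform mixture of the $32n$ functionals $-\sigma_j\xi_j$, which lie in $G$ by symmetry. The argument of Appendix A.4 applies, with $\xi_j(w)$ in place of $\Delta_j(\pi)$, and gives $\mathfrak R_n(\mathcal W,G)/16$. ∎

## C Auxiliary Results

### C.1 Duality

The following is the duality theorem of [6, 10], with a truncated penalty. We include a proof because our losses and costs are only Borel.

**Lemma 2.** *For Borel $f:\Omega\to[0,1]$ and $\theta>0$,*
$$
\sup_{P'\in\mathcal B(P,\theta)}P'f=\inf_{0<\lambda\le1/\theta}\{\lambda\theta+Pf^\lambda\},\qquad f^\lambda(x)=\sup_z\big\{f(z)-\min\{\lambda c(x,z),1\}\big\}.
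$$

*Proof.* The truncation does not change $f^\lambda$, since $f(z)-1\le0\le f(x)$. Integrating $f(z)\le f^\lambda(x)+\lambda c(x,z)$ against an admissible coupling proves "$\le$".

For the converse, let $H(s)$ be the left side at radius $s\ge0$. This function is concave and nondecreasing, with values in $[0,1]$. It has a supergradient $\lambda_0\ge0$ at $\theta$, and comparison with $H(0)\ge0$ gives $\lambda_0\le1/\theta$. For $\lambda>0$ with $\lambda\ge\lambda_0$, every coupling $(X,Z)$ of finite cost with $X\sim P$ satisfies
$$
\mathbb E\big[f(Z)-\lambda c(X,Z)\big]\le H(\theta)-\lambda_0\theta .
$$

By measurable selection [4, Proposition 7.50], for each $\epsilon>0$ there is a universally measurable map $z(x)$ with $f(z(x))-\lambda c(x,z(x))\ge f^\lambda(x)-\epsilon$. Replace $z(x)$ by $x$ wherever the left side is negative. The inequality persists, and the cost is then at most $1/\lambda$. It follows that $Pf^\lambda\le H(\theta)-\lambda_0\theta$. Take $\lambda=\lambda_0$ if $\lambda_0>0$, and let $\lambda\downarrow0$ otherwise. ∎

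### C.2 Concentration and contraction

*Azuma–Hoeffding inequality* [14]. Suppose that $m$ adapted random variables each lie in a fixed interval of length $B$. Their mean exceeds the mean of their conditional expectations by more than $u$ with probability at most $e^{-2mu^2/B^2}$. The same bound holds for the deviation of the mean of a sample drawn without replacement.

*Dvoretzky–Kiefer–Wolfowitz inequality* [22]. An empirical distribution function based on $n$ independent points is at uniform distance more than $u$ from the true one with probability at most $2e^{-2nu^2}$.

*Contraction* [23]. Let $a_i$, $a_i'$ and $\psi$ be bounded functions of $\phi$. If $|a_i(\phi)-a_i(\phi')|\le|a_i'(\phi)-a_i'(\phi')|$ for all $i,\phi,\phi'$, then
$$
\mathbb E\sup_\phi\Big\{\psi(\phi)+\sum_i\sigma_ia_i(\phi)\Big\}\le\mathbb E\sup_\phi\Big\{\psi(\phi)+\sum_i\sigma_ia_i'(\phi)\Big\}.
$$
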